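\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\title{The pentagon relation for skeins by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pentagon relation $Q_\x Q_\y=Q_\y Q_{\x+\y}Q_\x$ of Hu and Nakamura in the HOMFLYPT skein algebra of the punctured torus. Lowering $Q_\x$ through a closed braid one strand at a time shows that $Q_\y^{-1}Q_\x Q_\y Q_\x^{-1}$ lives in bidegrees $(m,n)$ with $m\le n$, and that its diagonal part is $Q_{\x+\y}$. Turning the torus over exchanges $m$ and $n$, so there are no other terms.
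\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The statement}
Put $s=q^{1/2}$, $\{k\}=s^k-s^{-k}$, $[k]=\{k\}/\{1\}$, and
$R=\mathbb C[s^{\pm1},a^{\pm1},\{k\}^{-1}:k\ge1]$.
The skein algebra $\Sk(\Sigma)$ of an oriented surface $\Sigma$ is the $R$-span of the isotopy classes of framed oriented links in $\Sigma\times[0,1]$, modulo the HOMFLYPT relations: $L_+-L_-=\{1\}L_0$, a positive curl is a factor $a$, and an unknot is a factor $(a-a^{-1})/\{1\}$. The product $LL'$ places $L$ above $L'$. Diagrams have the blackboard framing. A crossing is positive if the directions of its upper and lower strands, in that order, form a positive basis.

Let $A=(\mathbb R/\mathbb Z)\times[-1,1]$ be the annulus, with coordinates $(\theta,r)$ and with its core oriented by $\theta$. Let $\cC=\Sk(A)$, and let $\cC_n\subset\cC$ be the span of the closed $n$-braids running along the core, so that $\cC_m\cC_n\subset\cC_{m+n}$. In the standard identification of $\bigoplus_n\cC_n$ with symmetric functions \cite{Mo2,MM}, the complete symmetric function $h_n\in\cC_n$ is the closure of the Hecke symmetrizer, recalled in Section~\ref{sec:one}. The power sums $P_k\in\cC_k$ and the \emph{skein dilogarithm} $Q$ are defined by
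\[
h(u)=\sum_{n\ge0}h_nu^n=\exp\sum_{k\ge1}\frac{P_k}{k}u^k,
\qquad
Q(u)=\exp\sum_{k\ge1}\frac{(-1)^{k+1}P_k}{k\{k\}}u^k .
\]
In particular, the coefficient of $u^n$ in $Q(u)$ lies in $\cC_n$. Given an oriented simple closed curve $\ell\subset\Sigma$, identify $A$ with a neighbourhood of $\ell$, preserving the orientations of the surface and of the core. This gives an algebra map $\cC\to\Sk(\Sigma)$, written $b\mapsto b_\ell$.

Let $T=\mathbb R^2/\mathbb Z^2$, and let $D$ be a small round disc centred at $(\frac12,\frac12)$. Let $\x$ and $\y$ be the $(1,0)$ and $(0,1)$ curves through the origin, and let $\x+\y$ be the oriented smoothing of their union.

\begin{theorem}[Hu \cite{Hu}, Nakamura \cite{N}]
In $\Sk(T-D)[[v,w]]$,
\begin{equation}\label{eq:pent}
Q_\x(v)\,Q_\y(w)=Q_\y(w)\,Q_{\x+\y}(vw)\,Q_\x(v).
\end{equation}
\end{theorem}

On each side, the coefficient of $v^mw^n$ is homogeneous of homology class $(m,n)$. We may therefore substitute any $v,w\in R$ and obtain an identity in the completion $\widehat{\Sk}(T-D)$ with respect to $m+n$. This is the main theorem of \cite{Hu}. The same relation follows for any two simple closed curves on any oriented surface that meet once, positively, because their union has a neighbourhood diffeomorphic to $T-D$.

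\subsection*{Earlier proofs}
Relation \eqref{eq:pent} lifts the pentagon relation for the quantum dilogarithm \cite{FK}. Hu, Schrader and Zaslow \cite{HSZ} conjectured it, and proved it for the closed torus and in all finite-rank specializations. A weaker version was also obtained by Scharitzer and Shende \cite{SS}. I know of three proofs of the full relation.

\begin{itemize}
\item Hu \cite{Hu} identifies $(T-D)\times[0,1]$ with a genus two handlebody, follows two curves on its boundary through five conjugations each, and applies the sliding lemma \cite[Lemma 7.2]{HSZ}.
\item Nakamura \cite[Theorem 5.1]{N} argues degree by degree from recursion relations in a relative skein module of the punctured torus.
\item Scharitzer \cite{S} proves a generalization to $A_n$ quivers, over a larger coefficient ring, using mutations of cubic planar graphs and the sliding lemma.
\end{itemize}

These are uniqueness arguments: one finds auxiliary equations satisfied by both sides, and then shows that the equations determine their solution. The second step rests on the operator ``encircle by a meridian and subtract the unknot'' on the skein module of a handlebody. In \cite[\S2]{N}, for example, this operator is controlled using the Aiston--Morton idempotents for all partitions and their eigenvalues, Blanchet's basis of the Hecke algebra, and Przytycki's theorem that the skein module is free.

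\subsection*{What is new}
The new contribution is the proof in Section~\ref{sec:proof}, which computes the commutator of $Q_\x$ and $Q_\y$ directly. It has no uniqueness step. It uses no meridian operator, sliding lemma, freeness theorem or genus two surface.

The idea of confining a commutator to the diagonal by two opposite degree bounds is due to Garsia and Mellit \cite[\S2]{GM}. They used it for the five-term relation between operators on symmetric functions, and obtained the bounds from the theory of Macdonald polynomials. Our observation is that in the skein algebra both bounds have immediate topological proofs. One counts the strands of a braid, and the other follows by turning the surface over.

The only skein computation needed is a known identity for a single arc in an annulus. We prove it from the definitions in Section~\ref{sec:one}, so no result of the papers above is assumed.

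\section{Proof of the theorem}\label{sec:proof}

Let $\cM$ be the skein module of tangles in $A\times[0,1]$ with one incoming endpoint over $(0,-1)$ and one outgoing endpoint over $(0,1)$. It is a $\cC$-bimodule: the left action stacks above and the right action stacks below. Let $e\in\cM$ be the straight arc $\theta=0$. Let
\[
\tau(\theta,r)=(\theta+\phi(r),\,r)
\]
be the Dehn twist, where $\phi$ increases from $0$ near $r=-1$ to $1$ near $r=1$; see Figure~\ref{fig}. The twist acts trivially on $\cC$, so its action on $\cM$ commutes with both actions of $\cC$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth]
\begin{scope}
\draw (-1,-1.3)--(1,-1.3) (-1,1.3)--(1,1.3);
\draw[dashed] (-1,-1.3)--(-1,1.3) (1,-1.3)--(1,1.3);
\draw[very thick,->] (0,-1.3)--(0,1.3);
\node at (0,-1.75) {$e$};
\end{scope}
\begin{scope}[xshift=3.2cm]
\draw (-1,-1.3)--(1,-1.3) (-1,1.3)--(1,1.3);
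\draw[dashed] (-1,-1.3)--(-1,1.3) (1,-1.3)--(1,1.3);
\draw[very thick] (0,-1.3) to[out=90,in=200] (1,0);
\draw[very thick,->] (-1,0) to[out=20,in=270] (0,1.3);
\node at (0,-1.75) {$\tau e$};
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw (-3,-1.3)--(3,-1.3) (-3,1.3)--(3,1.3);
\draw[dashed] (-3,-1.3)--(-3,1.3) (3,-1.3)--(3,1.3);
\draw (-0.6,-0.7) rectangle (0.6,0.7);
\node at (0,0) {$B$};
\draw[very thick,->] (0,-1.3) .. controls (0,-0.9) and (-1.2,-1.1) .. (-1.2,-0.75)
  .. controls (-1.2,-0.55) and (-1,-0.5) .. (-0.6,-0.5);
\draw[very thick] (0.6,-0.5)--(3,-0.25) (0.6,0)--(3,0.25);
\draw[very thick,->] (-3,-0.25)--(-0.6,0);
\draw[very thick,->] (-3,0.25)--(-0.6,0.5);
\draw[very thick,->] (0.6,0.5) .. controls (1,0.5) and (1.2,0.55) .. (1.2,0.75)
  .. controls (1.2,1.1) and (0,0.9) .. (0,1.3);
\node at (0,-1.75) {$W_2(B)$};
\end{scope}
\end{tikzpicture}
\caption{Elements of $\cM$. The coordinate $\theta$ increases to the right, $r$ increases up the page, and the dashed sides are identified. The third picture is used in Section~\ref{sec:one}.}
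\label{fig}
\end{figure}

\begin{lemma}[One strand]\label{lem:one}
In $\cM[[v]]$ we have $\;Q(v)\,e=(e+v\,\tau e)\,Q(v)$.
\end{lemma}

This is the identity proved in Section~\ref{sec:one}. By rotating $A$, it holds for every straight arc parallel to $e$. Now identify $A$ with a neighbourhood of $\x$, and extend $\tau$ by the identity to $T-D$. Then $\y\cap A=e$, and $\tau(\y)$ is isotopic to $\x+\y$.

\begin{lemma}[$n$ strands]\label{lem:many}
If $b\in\cC_n$, then $Q_\x(v)\,b_\y\,Q_\x(v)^{-1}$ is a polynomial in $v$ of degree at most $n$, and its coefficient of $v^n$ is $b_{\x+\y}$.
\end{lemma}

\begin{proof}
We may assume that $n\ge1$ and that $b$ is a closed $n$-braid. Slide the crossings of $L=b_\y$ along $\y$ away from $A$. Then $L$ meets $A\times[0,1]$ in $n$ arcs parallel to $e$ and oriented like $e$. Cut $A\times[0,1]$ into $n$ horizontal slabs, and adjust the heights of the arcs so that the $i$th arc lies at the middle height of the $i$th slab. For $J\subset\{1,\dots,n\}$, let $L_J$ be the link obtained from $L$ by applying $\tau$ in the slabs indexed by $J$.

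In the product $Q_\x(v)L$, the factor $Q_\x(v)$ lies at the top of $A\times[0,1]$. Lower it through the slabs one at a time. Each slab contains exactly one arc of $L$, so Lemma~\ref{lem:one} applies inside it: the arc is either left alone, or twisted at the cost of a factor $v$. After $n$ steps we obtain
\[
Q_\x(v)\,L=\Bigl(\sum_{J\subset\{1,\dots,n\}}v^{|J|}L_J\Bigr)\,Q_\x(v).
\]
The sum has degree at most $n$ in $v$. In its term of degree $n$ every slab is twisted, so the coefficient of $v^n$ is $\tau(L)=b_{\tau(\y)}=b_{\x+\y}$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We must show that
\[
K(v,w)=Q_\y(w)^{-1}\,Q_\x(v)\,Q_\y(w)\,Q_\x(v)^{-1}=\sum_{m,n\ge0}K_{m,n}v^mw^n
\]
equals $Q_{\x+\y}(vw)$. Lemma~\ref{lem:many}, applied to each coefficient of $Q(w)$, gives
\[
Q_\x(v)\,Q_\y(w)\,Q_\x(v)^{-1}=Q_{\x+\y}(vw)+(\text{terms $v^mw^n$ with $m<n$}).
\]
Since $Q_\y(w)^{-1}$ is a series in $w$ alone with constant term $1$, it follows that
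\begin{equation}\label{eq:half}
K(v,w)=Q_{\x+\y}(vw)+(\text{terms $v^mw^n$ with $m<n$}).
\end{equation}

Now turn $(T-D)\times[0,1]$ over by the map $\iota(\xi,\eta,t)=(\eta,\xi,1-t)$. This map preserves orientation and reverses the stacking order, so it induces an $R$-linear anti-automorphism of $\Sk(T-D)$. It exchanges the solid tori around $\x$ and $\y$. It matches their parametrizations by $A\times[0,1]$ up to the half-turn $(\theta,r,t)\mapsto(\theta,-r,1-t)$ about the core, which is isotopic to the identity. Hence $\iota$ exchanges $b_\x$ and $b_\y$ for every $b\in\cC$, and
\[
\iota K(v,w)=Q_\y(v)^{-1}\,Q_\x(w)\,Q_\y(v)\,Q_\x(w)^{-1}=K(w,v).
\]
Thus $K_{m,n}=\iota K_{n,m}$. If $m<n$, then $K_{n,m}=0$ by \eqref{eq:half}, and so $K_{m,n}=0$. The extra terms in \eqref{eq:half} therefore vanish.
\end{proof}

\begin{remark}
Write $P'_{k\ell}=(P_k)_\ell/\{k\}$. Hu notes that the degree $(2,2)$ part of \eqref{eq:pent} amounts to
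\[
[P'_{2\x},P'_{2\y}]=\bigl[P'_\x,[P'_\x,P'_{2\y}]\bigr]-2P'_{2(\x+\y)},
\]
where he writes the inner bracket as $P'_{\x+2\y}$, and that he knows no a priori reason for this relation. It is the statement about the coefficient of $v^2$ in Lemma~\ref{lem:many}, for $b=P_2/\{2\}$.
\end{remark}

\section{The one-strand identity}\label{sec:one}

Lemma~\ref{lem:one} is the exponential of Morton's relation \cite{Mo1}
\begin{equation}\label{eq:morton}
P_k\,e-e\,P_k=\{k\}\,\tau^ke\qquad(k\ge1).
\end{equation}
Versions of Lemma~\ref{lem:one} are also the starting point of the earlier proofs; see \cite[Lemma 5.5]{HSZ} and the relative recursion relation for the disc in \cite{N}.

\begin{proof}[Proof of Lemma~\ref{lem:one} from \eqref{eq:morton}]
The operator $\ad P_k$ commutes with $\tau$, so it acts as $\{k\}\tau^k$ on all of $R[\tau]e$. Hence $\ad\log Q(v)$ acts on $(R[\tau]e)[[v]]$ as
$\sum_{k\ge1}(-1)^{k+1}v^k\tau^k/k=\log(1+v\tau)$.
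Exponentiating gives $Q(v)\,e\,Q(v)^{-1}=(1+v\tau)e$.
\end{proof}

For completeness we also prove \eqref{eq:morton}, following Morton's method.

\begin{proof}[Proof of \eqref{eq:morton}]
\emph{Step 1: the symmetrizer.}
The Hecke algebra $H_n$ is the $R$-span of the $n$-braids modulo $\sigma_i-\sigma_i^{-1}=\{1\}$. Let $\sigma_\pi$ be the positive permutation braid of $\pi\in S_n$, and let $|\pi|$ be its length. The symmetrizer is the idempotent
\[
f_n=\Bigl(\prod_{j=1}^n s^{j-1}[j]\Bigr)^{-1}\sum_{\pi\in S_n}s^{|\pi|}\sigma_\pi ,
\qquad \sigma_if_n=f_n\sigma_i=sf_n ,
\]
and $h_n$ is its closure. The scalar in parentheses equals $\sum_\pi s^{2|\pi|}$. The ring involution $s\mapsto s^{-1}$, $\sigma_i\mapsto\sigma_i^{-1}$ fixes $f_n$. Indeed, the image $\bar f_n$ also satisfies $\sigma_i\bar f_n=s\bar f_n$, so expanding either factor of $f_n\bar f_n$ gives $\bar f_n=f_n\bar f_n=f_n$.

For $g\in H_n$, write $g$ and $g'$ for its copies in $H_{n+1}$ on the first $n$ and the last $n$ strands. Splitting $S_{n+1}$ into cosets of $S_n$ gives
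\[
s^n[n+1]f_{n+1}=f_n\,(1+s\sigma_n+s^2\sigma_n\sigma_{n-1}+\dots+s^n\sigma_n\cdots\sigma_1).
\]
Multiply on the right by $s^{-n}f_n'$. We have $f_{n+1}f_n'=f_{n+1}$, and $\sigma_if_n'=sf_n'$ for $i\ge2$, and $\sigma_n\cdots\sigma_1f_n'=f_n\sigma_n\cdots\sigma_1$. This gives the first identity below, and the involution gives the second:
\begin{equation}\label{eq:hecke}
\begin{aligned}
{}[n+1]f_{n+1}&=s^{-1}[n]\,f_nf_n'+f_n\,\sigma_n\cdots\sigma_1,\\
{}[n+1]f_{n+1}&=s\,[n]\,f_nf_n'+f_n\,\sigma_n^{-1}\cdots\sigma_1^{-1}.
\end{aligned}
\end{equation}

\emph{Step 2: wiring into the annulus.}
Define a linear map $W_n:H_{n+1}\to\cM$ as in Figure~\ref{fig}. Place a braid along the core, with positions numbered by increasing $r$ and with the rightmost letter of a word met first. Without adding crossings, join the incoming endpoint to input $1$, output $i$ around the annulus to input $i+1$ for $1\le i\le n$, and output $n+1$ to the outgoing endpoint. Thus $W_n(1)=\tau^ne$. For $B\in H_{n+1}$, and for $g\in H_n$ with closure $\hat g$, we have
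\begin{align*}
W_n(gB)&=W_n(Bg'), & W_n(g\,\sigma_n\cdots\sigma_1)&=\hat g\,e,\\
W_n(g')&=\tau W_{n-1}(g), & W_n(g\,\sigma_n^{-1}\cdots\sigma_1^{-1})&=e\,\hat g .
\end{align*}
For the upper left identity, slide $g$ around the annulus. In the lower left, the incoming strand makes one free turn before it enters $g$. In the two identities on the right, the incoming strand passes straight under, respectively over, the other $n$ strands and leaves, while those strands close up to $\hat g$.

The two identities on the left give $W_n(f_nf_n')=W_n(f_n'f_n')=W_n(f_n')=\tau W_{n-1}(f_n)$. Put $\mu_n=[n+1]W_n(f_{n+1})$, so that $\mu_0=e$. Applying $W_n$ to \eqref{eq:hecke} yields
\[
h_n\,e=\mu_n-s^{-1}\tau\mu_{n-1},\qquad e\,h_n=\mu_n-s\,\tau\mu_{n-1}\qquad(n\ge1).
\]

\emph{Step 3: generating functions.}
With $\mu(u)=\sum_{n\ge0}\mu_nu^n$, these equations read $h(u)\,e=(1-s^{-1}u\tau)\mu(u)$ and $e\,h(u)=(1-su\tau)\mu(u)$. Therefore
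\[
h(u)\,e\,h(u)^{-1}=\frac{1-s^{-1}u\tau}{1-su\tau}\,e .
\]
Conjugation by $h(u)$ commutes with $\tau$, so it acts by this series on all of $(R[\tau]e)[[u]]$. Taking logarithms, $\sum_k u^k\ad(P_k)/k$ acts there as $\sum_k u^k\{k\}\tau^k/k$. Comparing coefficients gives \eqref{eq:morton}.
\end{proof}

\end{document}
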